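\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf Sharp asymptotic profile and free boundary for the $p$-Laplacian equation with critical gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonnegative solutions to
$$\partial_tu-\Delta_pu+|\nabla u|^{p-1}=0\quad\mbox{in }(0,\infty)\times\RR^N,\qquad p>2.$$
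Iagar, Lauren\c cot and V\'azquez proved that compactly supported solutions converge, after rescaling, to a radial sandpile, and that their support has radius $\tau+o(\tau)$, where $\tau\sim\log t/(p-2)$. We show, without any symmetry assumption, that the free boundary is the graph
$$|x|=\tau-(N-1)\log\tau+s_\infty(x/|x|)+O(\log\tau/\tau)$$
for a function $s_\infty$ on the sphere. We describe the solution with the same precision in the whole space by means of an entire solution of an elliptic equation. The remainder is optimal for $N\ge2$, and the possible functions $s_\infty$ are dense in the continuous functions. We also find the exact rate of convergence to the sandpile, and we characterize the bounded Lipschitz data for which that convergence holds.
\end{abstract}

\section{Introduction and main results}

This paper concerns the large time behaviour of the solutions to
\begin{equation}\label{eq}
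\partial_tu-\Delta_pu+|\nabla u|^{p-1}=0\quad\mbox{in }(0,\infty)\times\RR^N,\qquad u(0)=u_0,
\end{equation}
where $p>2$, $N\ge1$ and $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$. We always assume that
\begin{equation}\label{data}
u_0\in W^{1,\infty}(\RR^N),\qquad u_0\ge0,\qquad u_0\not\equiv0,
\end{equation}
and, except in Theorem~\ref{th.class} and its proof, that
\begin{equation}\label{supp}
{\rm supp}\,u_0\subset B(0,R_0)\quad\mbox{for some }R_0>0.
\end{equation}

For a general absorption term $|\nabla u|^q$ there are three regimes, see \cite{BtL,ILV} and the references therein.

\noindent (i) If $q>p-N/(N+1)$, diffusion prevails.

\noindent (ii) If $p-1<q<p-N/(N+1)$, the two terms balance in a self-similar way.

\noindent (iii) If $1<q<p-1$, absorption prevails and the support remains bounded \cite{LV}.

The upper threshold is treated in \cite{IL}. The lower one is \eqref{eq}, and was studied by Iagar, Lauren\c cot and V\'azquez \cite{ILV}. Put
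$$
a:=\frac{p-2}{p-1},\qquad \kappa:=\frac1a,\qquad c_p:=(p-2)^{1/(p-2)}(p-1)^{\kappa}.
$$
Their main theorem states that, under \eqref{data} and \eqref{supp},
\begin{equation}\label{sand}
\delta_u(t):=\sup_{x\in\RR^N}\left|\frac{c_p\,t^{1/(p-2)}}{(\log t)^{\kappa}}\,u(t,x)-\Big(1-\frac{(p-2)|x|}{\log t}\Big)_+^{\kappa}\right|\longrightarrow0
\end{equation}
as $t\to\infty$. They also prove that the radius of the support is equivalent to $\log t/(p-2)$. To our knowledge these are the most precise results available. The limit \eqref{sand} comes with no rate and does not see lengths that are $o(\log t)$. In particular it does not determine the size of $u$ near the free boundary, nor the shape of $u$ near the cusp of the profile. Our purpose is to resolve all these scales.

\subsection{Known bounds and notation}

We use the following facts from \cite{BtL}.

\begin{proposition}\label{pr.known}
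Under \eqref{data}, problem \eqref{eq} has a unique bounded, continuous and nonnegative viscosity solution. It is also a solution in the sense of distributions, $u\le\|u_0\|_\infty$, and
\begin{equation}\label{grad}
\|\nabla u(t)\|_\infty\le\min\Big\{\|\nabla u_0\|_\infty,\ C\Big(\frac{\|u(t')\|_\infty}{t-t'}\Big)^{1/(p-1)}\Big\},\qquad t>t'\ge0.
\end{equation}
Under \eqref{supp}, the support of $u(t)$ stays bounded on bounded time intervals.
\end{proposition}

We write $n:=N-1$, $r=|x|$ and $\omega=x/|x|\in\Sp:=\Sp^{N-1}$. The mean value of $f$ on $\Sp$ is $\langle f\rangle$. Constants $c,C>0$ may depend on $p$, $N$ and $u_0$. We use the logarithmic time $\tau$ and the rescaled solution $v$ of \cite{ILV}, together with the \emph{pressure} $P$:
\begin{equation}\label{scal}
\tau:=\frac{\log(1+(p-2)t)}{p-2},\qquad u(t,x)=e^{-\tau}v(\tau,x),\qquad v=(aP)^{\kappa}.
\end{equation}
With $\bar\tau:=\log t/(p-2)=\tau+O(1)$ we have
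\begin{equation}\label{dict}
\frac{c_p\,t^{1/(p-2)}}{(\log t)^{\kappa}}\,u=\big(1+O(1/t)\big)\Big(\frac P{\bar\tau}\Big)^{\kappa}.
\end{equation}
Thus \eqref{sand} is equivalent to
\begin{equation}\label{sand2}
\|P(\tau)-(\tau-r)_+\|_\infty=o(\tau).
\end{equation}

\subsection{Main results}

\noindent\textbf{Asymptotic behaviour.} Our first theorem replaces the error $o(\tau)$ in \eqref{sand2} by one of order $\log\tau/\tau$.

\begin{theorem}\label{th.main}
Assume \eqref{data} and \eqref{supp}. There are a function $s_\infty$, which belongs to $C^{1,\alpha}(\Sp)$ for all $\alpha<1$, and a Lipschitz continuous viscosity solution $\Phi$ to
\begin{equation}\label{stat}
\Delta_p\Phi-|\nabla\Phi|^{p-1}+1=0\quad\mbox{in }\RR^N,
\end{equation}
uniquely determined by
\begin{equation}\label{Phiinf}
\Phi(r\omega)=-r+\frac{N-1}{p-1}\log r+s_\infty(\omega)+O\Big(\frac{\log r}r\Big)\quad\mbox{as }r\to\infty,
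\end{equation}
with the following property. If
$$
Z(\tau,x):=\tau-\frac{p(N-1)}{p-1}\log\tau+\Phi(x),
$$
then, for all large $\tau$ and all $x\in\RR^N$,
\begin{equation}\label{main}
\Big(Z(\tau,x)-C\frac{\log\tau}\tau\Big)_+\le P(\tau,x)\le\Big(Z(\tau,x)+C\frac{\log\tau}\tau\Big)_+.
\end{equation}
When $N\ge2$, there is no $u_0$ for which the error in \eqref{main} is $o(\log\tau/\tau)$.
\end{theorem}

The function $\Phi$ describes the cusp of the sandpile at the unit scale, and it also carries the shape of the free boundary. Although the limit in \eqref{sand} does not depend on the dimension, the rate does.

\begin{corollary}\label{co.rate}
Under the same assumptions,
$$
\delta_u(t)=p(N-1)\frac{\log\log t}{\log t}+O\Big(\frac1{\log t}\Big).
$$
\end{corollary}

\noindent\textbf{Propagation of the positivity set.}

\begin{theorem}\label{th.fb}
Assume \eqref{data} and \eqref{supp}. For large $\tau$ we have $\{P(\tau)>0\}=\{r\omega:\ 0\le r<\varrho(\tau,\omega)\}$, where $\varrho(\tau,\cdot)$ is $2R_0$-Lipschitz and, uniformly on $\Sp$,
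\begin{align}
\varrho(\tau,\omega)&=\tau-(N-1)\log\tau+s_\infty(\omega)+O\Big(\frac{\log\tau}\tau\Big),\label{fb1}\\
\langle\varrho(\tau)\rangle&=\tau-(N-1)\log\tau+\langle s_\infty\rangle+(N-1)^2\frac{\log\tau}\tau+O\Big(\frac1\tau\Big).\label{fb2}
\end{align}
\end{theorem}

By \eqref{fb2}, the remainder in \eqref{fb1} is optimal for every solution when $N\ge2$. The next result describes the shift $s_\infty$.

\begin{theorem}\label{th.shift}
{\rm (a)} We have
$$
a^\kappa\,\Gamma(\kappa+1)\int_\Sp e^{s_\infty}\,d\omega\le\int_{\RR^N}u_0\,e^{|x|}\,dx.
$$
If $u_0$ is radially non-increasing, then equality holds, and it determines the constant $s_\infty$.

\noindent{\rm (b)} As $u_0$ ranges over \eqref{data}--\eqref{supp}, the functions $s_\infty$ form a dense subset of $C(\Sp)$.
\end{theorem}

Hence, for $N\ge2$, the support does not in general come within $o(1)$ of a ball, whatever its centre.

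\medskip

\noindent\textbf{The optimal class of data.} For the limit \eqref{sand} itself, the compactness of the support can be replaced by a necessary and sufficient condition.

\begin{theorem}\label{th.class}
Assume only \eqref{data}. Then \eqref{sand} holds if and only if
\begin{equation}\label{tail}
\int_{\RR^N}u_0(x)\,e^{\lambda|x|}\,dx<\infty\quad\mbox{for every }\lambda\in(0,1).
\end{equation}
\end{theorem}

The finer expansions \eqref{main} and \eqref{fb1} are proved here only for compactly supported data.

\medskip

\noindent\textbf{Related work and method.} Expansions like \eqref{fb1}, with a Lipschitz shift and a remainder $o(1)$, are known for the level sets of semilinear Fisher--KPP and bistable equations \cite{RRR,RR}. The persistence of angular perturbations, which comes from an angular diffusivity that is integrable in time, goes back to \cite{Ya,Ro}. For degenerate diffusion with a saturating reaction term, \cite{DQZ,DGQ} obtain the logarithmic correction, with convergence for radial data and an error $O(1)$ otherwise. A direction-dependent shift is conjectured in \cite{DGQ}. Those results do not cover \eqref{eq}, where $v$ is unbounded behind the front. For radially non-increasing solutions, \eqref{eq} is the $p$-Laplacian equation with weight $e^rr^{N-1}$, and so it resembles the problem in hyperbolic space studied in \cite{Va}.

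In Section~\ref{s2}, explicit radial barriers give $P$ up to $O(1)$. In Section~\ref{s3}, a two-point maximum principle in the spirit of \cite{IsL} shows that $P$ is $O(1/\tau)$-close to a planar wave near the front. We then show that, on each dyadic time interval, the front follows a heat flow on $\Sp$ up to $O(1/\tau)$. Section~\ref{s4} carries this information to the interior, and Section~\ref{s5} proves Theorem~\ref{th.class}. No regularity theory for the free boundary is needed. Standard tools are collected in the Appendix.

\section{Scaling variables and barriers}\label{s2}

\subsection{The pressure equation}

The function $v$ solves
\begin{equation}\label{eqv}
\partial_\tau v-\Delta_pv+|\nabla v|^{p-1}-v=0.
\end{equation}
Define
$$
\cE[\varphi]:=\Delta_p\varphi-|\nabla\varphi|^{p-1}+1,\qquad
\cN[\varphi]:=\partial_\tau\varphi-|\nabla\varphi|^p-a\varphi\,\cE[\varphi].
$$
Let $\varphi$ be $C^2$ and $V=(a\varphi_+)^\kappa$. Where $\varphi>0$, the left-hand side of \eqref{eqv} evaluated at $V$ equals $(a\varphi)^{\kappa-1}\cN[\varphi]$. At a zero of $V$, all first derivatives of $V$ vanish because $\kappa>1$. So do those of any test function, which therefore satisfies \eqref{eqv} there, since $p>2$. Consequently, if $\cN[\varphi]\le0$ (resp.\ $\ge0$) in $\{\varphi>0\}$, then $V$ is a viscosity subsolution (resp.\ supersolution) to \eqref{eqv}. We then simply call $\varphi_+$ a subsolution (resp.\ supersolution). It can be compared with $P$ by Proposition~\ref{pr.comp}.

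The next lemma allows us to test $P$ on the free boundary, as is done for the porous medium equation in \cite{CV}. Let $\Sigma$ be the closure of $\{(\tau,x):P>0\}$.

\begin{lemma}\label{le.touch}
Let $\varphi$ be $C^2$ near $X_0=(\tau_0,x_0)$, with $\tau_0>0$ and $\varphi(X_0)=P(X_0)$.

\noindent{\rm (a)} If $X_0\in\Sigma$ and $P\le\varphi$ on $\Sigma$ near $X_0$, then $\cN[\varphi](X_0)\le0$.

\noindent{\rm (b)} If $P\ge\varphi$ near $X_0$, then $\cN[\varphi](X_0)\ge0$.
\end{lemma}

\begin{proof}
If $P(X_0)>0$, this is the definition of a viscosity solution. Let $P(X_0)=0$ and $\pi:=|x-x_0|^4+|\tau-\tau_0|^2$. If (a) fails, then $(\varphi+\pi-\delta)_+$ is a supersolution in a small cylinder centred at $X_0$, for all small $\delta>0$. For small $\delta$ it lies above $P$ on the boundary, and hence inside. Then $P$ vanishes near $X_0$, contradicting $X_0\in\Sigma$. If (b) fails, the subsolution $(\varphi-\pi+\delta)_+$ gives $P(X_0)\ge\delta$ in the same way.
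\end{proof}

Most of our test functions are perturbations of the cone $-r$. We denote by $\Delta_\omega$ the Laplace--Beltrami operator on $\Sp$. For $N=1$ it is zero.

\begin{lemma}\label{le.exp}
Let $\sigma(\tau,x,\ell)$ be $C^2$ and let $\varphi$ satisfy $\varphi+r=\sigma(\tau,x,\varphi)$. Consider a point where $\varphi=\ell$, and where $1/r$ and the first and second derivatives of $\sigma$ in $(x,\ell)$ are bounded by $\eta\le\eta_0(N,p)$. With $\cD:=\partial_\ell-\partial_r$ and
$$
\cM\sigma:=(p-1)(\cD^2\sigma-\cD\sigma)+\frac{\Delta_\omega\sigma}{r^2}-\frac nr,
$$
we have at this point $\cE[\varphi]=\cM\sigma+O(\eta^2)$ and
\begin{equation}\label{exp}
(1-\sigma_\ell)\,\cN[\varphi]=\sigma_\tau-1-(p-1)\sigma_\ell+p\,\sigma_r-a\ell\,\cM\sigma+O\big((1+|\ell|)\eta^2\big).
\end{equation}
The implied constants depend only on $N$ and $p$.
\end{lemma}

\begin{proof}
Differentiation gives $(1-\sigma_\ell)\varphi_\tau=\sigma_\tau$ and $(1-\sigma_\ell)\nabla\varphi=-\omega+\nabla\sigma$. Hence $\nabla\varphi=-\omega+O(\eta)$, $|\nabla\varphi|=1+\cD\sigma+O(\eta^2)$, and
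$$
\nabla^2\varphi=-\frac{I-\omega\otimes\omega}r+\nabla^2\sigma-\nabla\sigma_\ell\otimes\omega-\omega\otimes\nabla\sigma_\ell+\sigma_{\ell\ell}\,\omega\otimes\omega+O(\eta^2).
$$
Since $\nabla^2\varphi=O(\eta)$, we get
\begin{align*}
\Delta_p\varphi&=\Delta\varphi+(p-2)\,\omega\cdot\nabla^2\varphi\,\omega+O(\eta^2)\\
&=-\frac nr+(p-1)\cD^2\sigma+\frac{\Delta_\omega\sigma}{r^2}+O(\eta^2).
\end{align*}
Both formulas follow, because $\cM\sigma=O(\eta)$.
\end{proof}

\subsection{Radial barriers}

For $m\ge1$ let
$$
h_m(r):=\frac1m\int_0^re^{-z/m}\Big(1-\frac zr\Big)^{n/m}dz,\qquad \Pi_m(r):=\int_0^rh_m(z)^{1/(p-1)}\,dz.
$$
Then $mh_m'+(1+n/r)h_m=1$, so that
\begin{equation}\label{EPi}
\cE[-\Pi_m(|x|)]=(m-1)h_m'(r)\quad\mbox{for }x\ne0.
\end{equation}
An integration by parts gives $h_m(r)=\int(1-e^{-r\theta/m})\,d\mu(\theta)$, where $\mu$ is the probability measure on $[0,1]$ with $\mu((\theta,1])=(1-\theta)^{n/m}$ for $\theta<1$. Thus $h_m$ is smooth, increasing and concave, with $h_m(0)=0$, $h_m'(0)=1/(m+n)$ and $h_m=1-n/r+O(r^{-2})$ at infinity. In particular
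$$
\Pi_m(r)=r-\frac n{p-1}\log(1+r)+O(1),\qquad r\ge0.
$$

\begin{lemma}\label{le.rad}
Let $\xi(\tau)>0$ solve $\xi'=h_m(\xi)$, and put $B_m:=\Pi_m(\xi(\tau))-\Pi_m(r)$. Then $(B_1)_+$ is a supersolution and $(B_{2\kappa})_+$ is a subsolution.
\end{lemma}

\begin{proof}
Write $h=h_m$ and $p'=p/(p-1)$. For $0<r<\xi$, \eqref{EPi} gives
$$
\cN[B_m]=h(\xi)^{p'}-h(r)^{p'}-a(m-1)h'(r)B_m.
$$
By monotonicity and concavity,
$$
0\le h(\xi)^{p'}-h(r)^{p'}=p'\int_r^\xi h^{1/(p-1)}h'\,dz\le p'h'(r)B_m.
$$
Since $a(2\kappa-1)=p'$, we obtain the required signs for $x\ne0$.

Near $x=0$, $\Pi_m$ behaves like $r^{p'}$ with $p'<2$, so no $C^2$ function touches $B_m$ from below there. A function touching $B_{2\kappa}$ from above at $x=0$ has zero gradient, and $\cN$ takes on it the value $h(\xi)^{p'}-aB_{2\kappa}$. This is at most $(p'h'(0)-a)B_{2\kappa}\le0$.
\end{proof}

For large $\tau$ define $R=R(\tau)$ and $A=A(\tau)$ by
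$$
R+n\log R=\tau,\qquad A:=R-\frac n{p-1}\log R=\tau-\frac{pn}{p-1}\log R.
$$
Then
\begin{equation}\label{RA}
\begin{gathered}
R=\tau-n\log\tau+n^2\frac{\log\tau}\tau+O\Big(\frac1\tau\Big),\\
R'=\frac R{R+n},\qquad A'=1-\frac{pn}{(p-1)R}+O(R^{-2}).
\end{gathered}
\end{equation}
Every $\xi$ in Lemma~\ref{le.rad} satisfies $\xi=R+O(1)$. We compare $P$ with $(B_1)_+$ for $\xi(0)$ large, and with a translate of $(B_{2\kappa})_+$ for $\xi(0)$ small. For large $\tau$ this gives
\begin{equation}\label{O1}
\Big(A-r+\frac{n\log(1+r)}{p-1}-C\Big)_+\le P\le\Big(A-r+\frac{n\log(1+r)}{p-1}+C\Big)_+.
\end{equation}
The lower bound does not use \eqref{supp}. In particular,
\begin{equation}\label{O1b}
(R-r-C)_+\le P\le(R-r+C)_+\quad\mbox{for }r\ge\tau/30.
\end{equation}

\subsection{Reflection}

The following is a quantitative form of the classical reflection argument, see \cite{AC} and \cite[Section~2.2]{ILV}.

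\begin{lemma}\label{le.refl}
Let $x_i=r_i\omega_i$ with $r_1\ge2R_0$ and $r_2>0$. If $P(\tau,x_1)>P(\tau,x_2)$, then $r_1-r_2\le2R_0|\omega_1-\omega_2|$.
\end{lemma}

\begin{proof}
We may assume $r_1>r_2$. If $r_1^2-r_2^2\ge2R_0|x_1-x_2|$, then $B(0,R_0)$ lies on the same side as $x_2$ of the hyperplane bisecting $[x_1,x_2]$. Comparing $v$ with its mirror image in that half-space gives $P(\tau,x_1)\le P(\tau,x_2)$, which is excluded. Therefore
$$
r_1^2-r_2^2<2R_0\big(r_1-r_2+r_2|\omega_1-\omega_2|\big),
$$
and the claim follows from $r_1+r_2-2R_0\ge r_2$.
\end{proof}

By Lemma~\ref{le.refl} and \eqref{O1}, for $\tau$ larger than some $\tau_*$ the positivity set has the form stated in Theorem~\ref{th.fb}. Moreover,
$$
s(\tau,\omega):=\varrho(\tau,\omega)-R(\tau)
$$
is bounded, and $2R_0$-Lipschitz in $\omega$. We set $L:=2+\sup_{\tau\ge\tau_*}\|s(\tau)\|_\infty$.

\section{Propagation of the positivity set}\label{s3}

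\subsection{Flatness near the front}

\begin{proposition}\label{pr.flat}
For large $\tau$ and $\tau/20\le r\le\varrho(\tau,\omega)$,
$$
|P(\tau,r\omega)+r-\varrho(\tau,\omega)|\le\frac C\tau\big(1+P(\tau,r\omega)\big).
$$
\end{proposition}

\begin{proof}
We estimate the oscillation of $w:=P+r$. The relevant linear operator in \eqref{exp} is
$$
\cL:=(p-2)\,\ell\,(\partial_\ell^2-\partial_\ell)+(p-1)\partial_\ell.
$$

\step{Step 1. An auxiliary function.} Let $T$ be large. For $\ell_1,\ell_2\ge0$ put $\Lambda:=1+\ell_1+\ell_2$, $d:=\ell_1-\ell_2-1/T$, and
$$
\psi(\ell_1,\ell_2):=1-e^{-|d|}+\beta\big(\zeta(\ell_1)+\zeta(\ell_2)\big),\qquad\zeta(\ell):=\ell+2e^{-\ell}.
$$
Let $\cL_i$ denote $\cL$ acting on $\ell_i$. We claim that there are $\beta,c_0>0$, independent of large $T$, such that
\begin{equation}\label{psi}
(\cL_1+\cL_2)\psi\le-c_0\Lambda\quad\mbox{for }d\ne0.
\end{equation}
Indeed, $\cL\zeta(0)=-(p-1)$ and $\cL\zeta\sim-(p-2)\ell$ at infinity. So $\cL\zeta(\ell_1)+\cL\zeta(\ell_2)\le-c\Lambda$ unless $\ell_1+\ell_2$ belongs to a fixed compact interval $I\subset(0,\infty)$, in which case this sum is bounded. On the other hand,
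\begin{align*}
(\cL_1+\cL_2)(1-e^{-|d|})&=-(p-2)e^{-|d|}\big(\ell_1+\ell_2+(\ell_1-\ell_2)\,{\rm sgn}\,d\big)\\
&\le-(p-2)e^{-|d|}(\ell_1+\ell_2)+\frac{p-2}T,
\end{align*}
and the first term on the right is at most $-c$ when $\ell_1+\ell_2\in I$. Taking $\beta$ small and then $T$ large proves \eqref{psi}. Note that $\beta(\ell_1+\ell_2)\le\psi\le C\Lambda$, and that the first and second derivatives of $\psi$ are bounded for $d\ne0$.

\step{Step 2. A two-point function.} Consider the triples $(\tau,x_1,x_2)$ with
$$
T\le\tau<3T,\qquad r_1,r_2\ge T/10,\qquad(\tau,x_1)\in\Sigma.
$$
By \eqref{O1b}, $w(\tau,x_1)-w(\tau,x_2)\le C_1$ on this set, with $C_1$ independent of $T$. With $\ell_i:=P(\tau,x_i)$, define
$$
\Psi:=w(\tau,x_1)-w(\tau,x_2)-\e(\tau)\big(M+\psi(\ell_1,\ell_2)\big)-T|\omega_1-\omega_2|^2-\frac1{T(3T-\tau)},
$$
where
$$
\e(\tau):=\e_0e^{-\gamma(\tau-T)}+\frac KT,\qquad M:=1+\frac{C_1}{\e_0}.
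$$
The constants are chosen in this order: $\e_0$ small, $\gamma$ small, $K$ large, and $T\ge K/\e_0$ large. We claim that $\Psi\le0$.

Otherwise $\Psi$ attains a positive maximum, since $x_1$ and $x_2$ are bounded where $\Psi>0$. At any maximum point the following hold.
\begin{itemize}
\item $T|\omega_1-\omega_2|^2\le C_1$, and $\tau>T$ by the choice of $M$.
\item $r_1,r_2>T/10$. Indeed, $r_i=T/10$ implies $\ell_i\ge T/2$, and then $\e\psi\ge K\beta/2\ge C_1$.
\item $d\ne0$. Indeed, $d=0$ implies $\ell_1>\ell_2$, and then Lemma~\ref{le.refl} gives
$$
\Psi\le\frac1T+2R_0|\omega_1-\omega_2|-T|\omega_1-\omega_2|^2-\frac KT\le\frac{1+R_0^2-K}T\le0.
$$
\end{itemize}

\step{Step 3. The viscosity inequalities.} We double the time variable. That is, we evaluate $w$ and $P$ at $(\tau_1,x_1)\in\Sigma$ and at $(\tau_2,x_2)$, with $\tau_2\in[T,3T]$. We use $\tau_1$ in the other terms, and subtract $(\tau_1-\tau_2)^2/\delta$. As $\delta\to0$, a subsequence of maximum points converges to a maximum point of $\Psi$. So, for some small $\delta$, there is a maximum point with $T<\tau_i<3T$, $r_i>T/10$, $d\ne0$ and $T|\omega_1-\omega_2|^2\le C_1+1$.

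Freeze $(\tau_2,x_2)$. Near $(\tau_1,x_1)$ we have $P+r\le\sigma(\tau,x,P)$ on $\Sigma$, with equality at that point, where
$$
\sigma=\e(\tau)\big(M+\psi(\ell,\ell_2)\big)+T|\omega-\omega_2|^2+\frac1{T(3T-\tau)}+\frac{(\tau-\tau_2)^2}\delta+\mbox{const}.
$$
Here $\sigma_r=0$, $|\nabla\sigma|\le CT^{-1/2}$ and $|\nabla^2\sigma|\le C/T$, while the derivatives in $\ell$ are $O(\e)$. Since $\sigma_\ell<1$, the equation $\varphi+r=\sigma(\tau,x,\varphi)$ defines a smooth function $\varphi$ which touches $P$ from above on $\Sigma$. We apply Lemma~\ref{le.touch}(a), and Lemma~\ref{le.exp} with $\eta=C(\e+T^{-1/2})$. With $\alpha:=2(\tau_1-\tau_2)/\delta$, and dropping the positive derivative of $1/(T(3T-\tau))$, we get
$$
\e'(M+\psi)+\alpha-1-\e\cL_1\psi\le C(1+\ell_1)\Big(\e^2+\frac1T\Big).
$$
Now freeze $(\tau_1,x_1)$. In the same way, $P$ is touched from below at $(\tau_2,x_2)$ by the function associated with
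$$
\sigma=-\e(\tau_1)\psi(\ell_1,\ell)-T|\omega_1-\omega|^2-\frac{(\tau_1-\tau)^2}\delta+\mbox{const},
$$
and Lemma~\ref{le.touch}(b) gives
$$
\alpha-1+\e\cL_2\psi\ge-C(1+\ell_2)\Big(\e^2+\frac1T\Big).
$$
We subtract these inequalities and use \eqref{psi}, $\e'\ge-\gamma\e$ and $K/T\le\e\le2\e_0$. After division by $\e\Lambda$,
$$
c_0\le\gamma(M+C)+C\Big(\e_0+\frac1K\Big),
$$
where $C$ does not depend on $\e_0$, $\gamma$, $K$ or $T$. This is false for the choice of constants announced above. Hence $\Psi\le0$.

Finally take $\tau=2T$, so that $\e\le C/T$, and take for $x_1,x_2$ the points $r\omega$ and $\varrho(\tau,\omega)\omega$ in either order.
\end{proof}

\subsection{The heat flow on the sphere}

Let $\cH_\lambda:=e^{\lambda\Delta_\omega}$. We use the following standard estimates in the supremum norm, valid for $0<\lambda\le1$ and $k\ge1$:
\begin{equation}\label{heat}
\begin{gathered}
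\|\nabla_\omega^k\cH_\lambda f\|\le C_k\min\big\{\lambda^{-k/2}\|f\|,\ \lambda^{(1-k)/2}\,{\rm Lip}\,f\big\},\\
\|\cH_\lambda f-f\|\le C\lambda^{1/2}\,{\rm Lip}\,f.
\end{gathered}
\end{equation}
Let $\tau_T:=T+n\log T$ be the time at which $R=T$.

\begin{proposition}\label{pr.heat}
For large $T$, put $f:=s(\tau_T,\cdot)$ and
\begin{gather*}
\lambda(\tau,r):=\frac1T-\frac1R+\frac1{p-1}\Big(\frac1r-\frac1R\Big)+\frac{L+1}{T^2},\\
W(\tau,x):=A-r+\frac n{p-1}\log r+(\cH_{\lambda(\tau,r)}f)(\omega).
\end{gather*}
Then, for $2T\le R\le4T$ and $T/4\le r\le R+L$,
\begin{equation}\label{onestep}
(W-C/T)_+\le P\le(W+C/T)_+.
\end{equation}
\end{proposition}

\begin{proof}
We work in the region $T\le R\le4T$, $T/8\le r\le R+L$, and write
$$
\theta:=1+R-T,\qquad y:=R+L+1-r\ge1,\qquad S:=\cH_\lambda f.
$$
There we have $\theta/(4T^2)\le\lambda\le C/T$ and $|W-y|\le C$.

\step{Step 1. The approximate solution.} Since ${\rm Lip}\,f\le2R_0$, \eqref{heat} gives $|\nabla_\omega^kS|\le C_k(T\theta^{-1/2})^{k-1}$. Also $\lambda_r=-1/((p-1)r^2)$ and
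$$
\lambda_\tau+p\lambda_r=\frac p{p-1}\Big(\frac{R'}{R^2}-\frac1{r^2}\Big)=O(yT^{-3}).
$$
It follows that $|\nabla S|+|\nabla^2S|\le C/T$, and that
\begin{gather*}
(p-1)S_r+r^{-2}\Delta_\omega S=0,\qquad S_\tau+pS_r=O(yT^{-2}),\\
S_{rr}=\lambda_r^2\Delta_\omega^2S+\lambda_{rr}\Delta_\omega S=O(T^{-1}\theta^{-3/2}+T^{-2}).
\end{gather*}
Together with \eqref{RA}, this shows that $\sigma^0:=W+r$ satisfies
\begin{equation}\label{res}
\sigma^0_\tau-1+p\,\sigma^0_r=O(yT^{-2}),\qquad\cM\sigma^0=O(T^{-1}\theta^{-3/2}+T^{-2}).
\end{equation}

\step{Step 2. The barriers.} Let $\varphi:=W\pm E$, where
\begin{gather*}
E:=b(\tau)+\e(\tau)y+K\Big(1-\frac{4r}T\Big)_+^3,\qquad b(\tau):=K_2\int_{\tau_T}^\tau\e\,d\tau',\\
\e:=\frac KT\big(1+\gamma(\theta-1)\big)^{-3/2}+\frac{K_1}{T^2},\qquad\gamma:=\min\Big\{1,\frac{p-2}3\Big\}.
\end{gather*}
We choose $K$, $K_1$, $K_2$ and $T$ large, in this order. Below, $C_K$ may depend on $K$ but not on $K_1$, $K_2$ or $T$. We have $\e'\ge-(p-2)\e/2$ and $b=O(1/T)$. For large $T$, we also have $|\varphi-y|\le C_K$, and Lemma~\ref{le.exp} applies with $\eta=C_K/T$.

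The contribution of $E$ to \eqref{exp} is
$$
\pm\big[E_\tau+pE_r-(p-2)\varphi(E_{rr}+E_r)\big].
$$
Let $\varphi>0$. The term $\e y$ contributes to this bracket
$$
\e'y+\e(R'-p)+(p-2)\e\varphi\ge\frac{p-2}2\,\e\varphi-C_K\e.
$$
With $z:=(T/4-r)_+$, the cubic term contributes
$$
192KT^{-3}\big[(p-2)\varphi(z^2-2z)-pz^2\big]\ge-C_K\varphi T^{-3},
$$
because $\varphi\ge T/2$ when $z>0$. Using \eqref{res}, we conclude that, where $\varphi>0$,
$$
\pm\cN[\varphi]\ge K_2\e-C_K(\e+T^{-2})+\varphi\Big[\frac{p-2}2\,\e-CT^{-1}\theta^{-3/2}-C_KT^{-2}\Big].
$$
Since $\e\ge KT^{-1}\theta^{-3/2}+K_1T^{-2}$, the right-hand side is nonnegative for our choice of constants.

\step{Step 3. Comparison.} Near $r=R+L$ we have $W\pm E<0$, by the choice of $L$. So $(W\pm E)_+$, extended by zero, are a supersolution and a subsolution in the cylinder $\{\tau_T<\tau<\tau_{4T},\ T/8<r<5T\}$. On $r=5T$ they vanish, and so does $P$. On $r=T/8$ we have $|P-W|\le C\le K/8\le E$.

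At $\tau=\tau_T$ we have $\lambda\le Cy/T^2$, hence $|S-f|\le Cy/T$ and $|W-(\varrho-r)|\le Cy/T$. Since $E\ge Ky/T$ at that time, Proposition~\ref{pr.flat} shows that $(W-E)_+\le P\le(W+E)_+$ there if $K$ is large. By comparison, these inequalities hold in the whole cylinder. Finally, $E\le C/T$ when $R\ge2T$ and $r\ge T/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.fb}}

If $2T\le R\le4T$ and $|r-R|\le L$, then $W=R-r+\cH_{1/T-1/R}f+O(1/T)$ by \eqref{heat}. Thus \eqref{onestep} locates the free boundary:
\begin{equation}\label{rec}
s(\tau)=\cH_{1/T-1/R}\,s(\tau_T)+O(1/T),\qquad2T\le R\le4T.
\end{equation}
Let $f_j:=s(\tau_{2^j})$ for $j\ge j_0$, with $j_0$ large. Put $e_{j_0}:=f_{j_0}$ and $e_j:=f_j-\cH_{2^{-j}}f_{j-1}$ for $j>j_0$. By \eqref{rec}, $\|e_j\|\le C2^{-j}$, and by induction
$$
f_k=\sum_{j=j_0}^k\cH_{2^{-j}-2^{-k}}\,e_j.
$$
We define
$$
s_\infty:=\sum_{j\ge j_0}\cH_{2^{-j}}\,e_j.
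$$
By \eqref{heat} and interpolation, the $j$-th term has $C^{1,\alpha}$ norm at most $C2^{-j(1-\alpha)/2}$. So $s_\infty\in C^{1,\alpha}(\Sp)$ for all $\alpha<1$. Moreover, $\|\Delta_\omega\cH_\mu e_j\|\le C$ for $\mu\ge c2^{-j}$. This gives
\begin{equation}\label{zyg}
\|\cH_\lambda s_\infty-s_\infty\|\le C\sum_j\min\{\lambda,2^{-j}\}\le C\lambda|\log\lambda|,\qquad0<\lambda\le1/2.
\end{equation}
Similarly, if $c2^{-k}\le\lambda\le C2^{-k}$, then
\begin{equation}\label{dyad}
\|\cH_\lambda f_k-s_\infty\|\le\sum_{j\le k}\big\|(\cH_{2^{-j}-2^{-k}+\lambda}-\cH_{2^{-j}})e_j\big\|+\sum_{j>k}\|e_j\|\le Ck2^{-k}.
\end{equation}
The heat flow preserves mean values, so $\langle f_k\rangle=\langle s_\infty\rangle+O(2^{-k})$.

Given a large $\tau$, choose $T=2^k$ with $2T\le R\le4T$. Then \eqref{rec} and \eqref{dyad} give
\begin{equation}\label{sconv}
s(\tau)=s_\infty+O(\log\tau/\tau),\qquad\langle s(\tau)\rangle=\langle s_\infty\rangle+O(1/\tau).
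\end{equation}
In view of \eqref{RA}, this proves \eqref{fb1} and \eqref{fb2}.\qed

\medskip

From \eqref{onestep} and \eqref{dyad} we also obtain, for $R/8\le r\le R+L$,
\begin{equation}\label{outer}
P=\Big(A-r+\frac n{p-1}\log r+s_\infty(\omega)+O\Big(\frac{\log\tau}\tau\Big)\Big)_+.
\end{equation}

\section{Proof of Theorem~\ref{th.main}}\label{s4}

\subsection{The stationary problem}

\begin{proposition}\label{pr.stat}
Let $g$ be a Lipschitz function on $\Sp$, and put
$$
\Phi^0(r\omega):=-r+\frac n{p-1}\log r+(\cH_{1/((p-1)r)}\,g)(\omega).
$$
There is a unique continuous viscosity solution $\Phi$ to \eqref{stat} such that $\Phi-\Phi^0\to0$ at infinity. It is Lipschitz continuous and $\Phi-\Phi^0=O(1/r)$. Every $C^2$ function $\phi$ touching $\Phi$ from above or below at $x$ satisfies
\begin{equation}\label{gradPhi}
\big||\nabla\phi(x)|-1\big|\le\frac C{1+|x|}.
\end{equation}
\end{proposition}

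\begin{proof}
\textbf{Step 1. Existence and uniqueness.} By \eqref{heat}, the first and second derivatives of $\Phi^0+r$ are $O(1/r)$, and $\cM(\Phi^0+r)=O(r^{-2})$, as in the derivation of \eqref{res}. By \eqref{EPi} and the discussion of the origin in Lemma~\ref{le.rad}, $-\Pi_1$ is a viscosity solution to \eqref{stat}. Fix $C_0>\sup_{r\ge1}|\Phi^0+\Pi_1|$. For $r\ge r_1$ with $r_1$ large, Lemma~\ref{le.exp} gives
$$
\cE\Big[\Phi^0\pm\frac{2C_0r_1}r\Big]=\mp2(p-1)C_0r_1\big(r^{-2}-2r^{-3}\big)+O(r^{-2}),
$$
with a constant in the last term that does not depend on $r_1$. For large $r_1$, the right-hand side is therefore negative for the upper sign and positive for the lower one. Hence
$$
\min\Big\{C_0-\Pi_1,\ \Phi^0+\frac{2C_0r_1}r\Big\}\quad\mbox{and}\quad\max\Big\{-C_0-\Pi_1,\ \Phi^0-\frac{2C_0r_1}r\Big\},
$$
extended by $\pm C_0-\Pi_1$ for $r\le r_1$, are an ordered pair formed by a supersolution and a subsolution in $\RR^N$. Both are $\Phi^0+O(1/r)$ at infinity. Perron's method \cite[Section~4]{CIL} gives a solution between them. Its continuity and uniqueness follow from Proposition~\ref{pr.comp}(b) on large balls.

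\step{Step 2. The gradient.} For $x_0=r_0\omega_0$ with $r_0$ large, the function
$$
U(z):=\Phi(x_0+z)-\Phi(x_0)+\omega_0\cdot z
$$
is $O(1/r_0)$ in the unit ball. It solves an equation $F(\nabla^2U,\nabla U)=0$ to which Proposition~\ref{pr.savin} applies, and $F$ is independent of $x_0$ up to a rotation. So $U$ is $C^2$ near $0$ and $|\nabla\Phi(x_0)+\omega_0|\le C/r_0$.

Next, apply Proposition~\ref{pr.comp}(b) to $\Phi(\cdot+z)$ and $\Phi$ in a fixed large ball, for small $z$. This shows that $\Phi$ is Lipschitz in that ball too, and \eqref{gradPhi} follows.
\end{proof}

From now on $\Phi$ is the solution with $g=s_\infty$. It satisfies \eqref{Phiinf}, by \eqref{zyg}.

\subsection{Convergence in the whole space}

By \eqref{RA}, $A+\Phi=Z+O(\log\tau/\tau)$. So \eqref{main} holds for $R/8\le r\le R+L$, by \eqref{outer} and \eqref{Phiinf}. It holds for $r\ge R+L$ as well, since there $P=0$ and $Z<0$ for large $\tau$. It remains to treat the interior.

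\step{Step 1. Barriers built on $\Phi$.} We work in the cylinder $\tau_T\le\tau\le\tau_{2T}$, $r\le T/2$. Put
\begin{gather*}
Y:=Y_0+\max\Phi-\Phi,\qquad\e(\tau):=\frac KTe^{-a(\tau-\tau_T)/32},\\
E:=\frac KT\log\frac{T^2}Y+\e(\tau)(2T-Y),\qquad G^\pm:=A+\Phi\pm E.
\end{gather*}
We choose $Y_0$, $K$ and $T$ large, in this order. Then $Y_0\le Y\le T$, $Y\le C(1+r)$ and $G^\pm\ge T/4$. Regarding $E$ as a function of $(\tau,\Phi)$, we have
$$
\nu:=\partial_\Phi E=\frac K{TY}+\e\le\frac{2K}T,\qquad0\le\partial_\Phi^2E\le\frac\nu{Y_0}.
$$
In particular, $G^\pm$ are smooth increasing functions of $\Phi$.

Let $\varphi$ touch $G^+$ from below, or $G^-$ from above, at $(\tau,x)$. Then $\varphi_\tau=\partial_\tau G^\pm$ at this point. Near $x$ we can write $\varphi(\tau,\cdot)=G^\pm(\tau,\phi)$, where $\phi$ touches $\Phi$ from the same side, so that $\pm\cE[\phi]\le0$. The chain rule gives
$$
\cE[\varphi]=(1\pm\nu)^{p-1}\big(\cE[\phi]-1\big)+1\pm(p-1)(1\pm\nu)^{p-2}\,\partial_\Phi^2E\,|\nabla\phi|^p.
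$$
As $|\nabla\phi|$ is bounded, we get $\pm\cE[\varphi]\le-\nu/2$ for $Y_0$ large. By \eqref{gradPhi}, \eqref{RA} and the bound $1/Y\le T\nu/K$,
$$
\big|\varphi_\tau-|\nabla\varphi|^p\big|\le\frac CY+C\nu+\frac{aT\e}{16}\le\Big(\frac{CT}K+C+\frac{aT}{16}\Big)\nu.
$$
Therefore
$$
\pm\cN[\varphi]\ge\Big(\frac{aT}8-\frac{CT}K-C-\frac{aT}{16}\Big)\nu>0,
$$
and $G^+$ is a supersolution while $G^-$ is a subsolution.

\step{Step 2. Comparison.} At $\tau=\tau_T$ we have $|P-A-\Phi|\le C\le K\le E$, by \eqref{O1} and \eqref{Phiinf}. On $r=T/2$ we have $|P-A-\Phi|\le C\log T/T\le E$, by \eqref{outer}. Hence $G^-\le P\le G^+$ in the cylinder. At $\tau=\tau_{2T}$ we have $E\le C\log T/T$, which is \eqref{main} for $r\le R/4$. Since $T$ is an arbitrary large number, \eqref{main} is proved.

\step{Step 3. Optimality.} Suppose that \eqref{main} holds with an error $\delta(\tau)$. Then $|Z|\le\delta(\tau)$ on the free boundary. Since $\varrho=R+O(1)$, Proposition~\ref{pr.stat} and \eqref{heat} give
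$$
A+\Phi(\varrho\,\omega)=-s(\tau,\omega)+(\cH_{1/((p-1)R)}s_\infty)(\omega)+O(1/\tau).
$$
By \eqref{sconv}, the mean value of the right-hand side is $O(1/\tau)$. On the other hand,
$$
Z-A-\Phi=-\frac{pn}{p-1}\log\frac\tau R=-\frac{pn^2}{p-1}\,\frac{\log\tau}\tau+O\Big(\frac1\tau\Big).
$$
Thus $\delta(\tau)\ge c\log\tau/\tau$ for large $\tau$ when $n\ge1$.\qed

\subsection{Proofs of Corollary~\ref{co.rate} and Theorem~\ref{th.shift}}

\begin{proof}[Proof of Corollary~\ref{co.rate}]
By \eqref{main} and \eqref{Phiinf}, $P=(\bar\tau-r-D(r))_++O(1)$, where
$$
D(r):=\frac n{p-1}\big(p\log\bar\tau-\log(1+r)\big).
$$
We have $0\le D(r)\le D(0)$ for $r\le2\bar\tau$, and both terms in \eqref{sand} vanish for $r\ge2\bar\tau$. The function $z\mapsto z_+^\kappa$ is $\kappa$-Lipschitz on $(-\infty,1]$ and has derivative $\kappa$ at $z=1$. Using \eqref{dict}, and taking $r=0$ for the lower bound, we find $\delta_u(t)=\kappa D(0)/\bar\tau+O(1/\bar\tau)$. This is the claim.
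\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.shift}]
(a) The weak formulation gives
$$
\frac d{dt}\int u\,e^{r}\,dx=-\int e^r|\nabla u|^{p-2}\big(\partial_ru+|\nabla u|\big)\,dx\le0.
$$
Equality holds for radially non-increasing data, since this property is preserved in time \cite[Section~3.3]{ILV}. We use $e^{-\tau}=e^{-R}R^{-n}$ and put $z=R-r$. By \eqref{O1}, \eqref{outer} and dominated convergence,
\begin{align*}
\int u\,e^r\,dx&=\int_\Sp\int_{-L}^Re^{-z}\Big(1-\frac zR\Big)^n(aP)^\kappa\,dz\,d\omega\\
&\longrightarrow a^\kappa\int_\Sp\int_\RR e^{-z}(z+s_\infty)_+^\kappa\,dz\,d\omega=a^\kappa\,\Gamma(\kappa+1)\int_\Sp e^{s_\infty}d\omega.
\end{align*}

(b) By \eqref{fb1} and comparison, $s_\infty$ is a non-decreasing function of $u_0$. Replacing $u_0$ by $u_0(\cdot-x_0)$ adds $x_0\cdot\omega$ to $s_\infty$. Replacing $u_0$ by $\mu u_0$ adds $\log\mu$, because the new solution is $\mu u(\mu^{p-2}t,x)$. By (a), the shift of the datum $U_\rho(x):=(a(\rho-|x|)_+)^\kappa$ is $\rho+n\log\rho+o(1)$ as $\rho\to\infty$.

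Let $g\in C(\Sp)$ and $\e>0$. Choose $b>0$ such that
$$
g(\omega')-g(\omega)\le\e+b\,(2-|\omega+\omega'|)\quad\mbox{for all }\omega,\omega'\in\Sp,
$$
and define
$$
u_0(x):=e^{-\rho}\rho^{-n}\sup_{\omega'\in\Sp}U_{\rho-b+g(\omega')}(x-b\omega').
$$
For each fixed $\omega\in\Sp$, the triangle inequality gives
$$
U_{\rho-b+g(\omega)}(\cdot-b\omega)\le e^\rho\rho^nu_0\le U_{\rho+b+g(\omega)+\e}(\cdot+b\omega).
$$
We compare the three shifts in the direction $\omega$. This yields $g-o(1)\le s_\infty\le g+\e+o(1)$, uniformly on $\Sp$, as $\rho\to\infty$.
\end{proof}

\section{Initial data without compact support}\label{s5}

We now prove Theorem~\ref{th.class}, using \eqref{sand} in the form \eqref{sand2}. Put
$$
J(\tau):=1+\|v(\tau)\|_\infty+\|\nabla v(\tau)\|_\infty.
$$
By Proposition~\ref{pr.known}, $J\le Ce^\tau$, and $\|\nabla v(\tau)\|_\infty\le C\|v(\tau-1)\|_\infty^{1/(p-1)}$ for $\tau\ge1$. Hence
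\begin{equation}\label{poly}
\sup_{\tau\ge0}\frac{\|P(\tau)\|_\infty}{1+\tau}<\infty\quad\Longrightarrow\quad J(\tau)\le C(1+\tau)^\kappa.
\end{equation}
Since $u$ and $\nabla u$ are bounded, test functions in $W^{1,1}(\RR^N)$ are admissible in the weak formulation.

\step{Step 1. The condition \eqref{tail} is sufficient.} If $\vartheta\in W^{1,1}(\RR^N)$ and $|\nabla\vartheta|\le\vartheta$, then $\int u\vartheta$ is non-increasing in time. Take $\vartheta=\exp(\lambda\min\{r,2k-r\})$ and let $k\to\infty$. This gives $\int v\,e^{\lambda r}dx\le C_\lambda e^\tau$ for all $\lambda\in(0,1)$. Since $v(\tau)\ge v(\tau,x)/2$ on the ball with centre $x$ and radius $v(\tau,x)/(2J)\le1$, we deduce
$$
v(\tau,x)^{N+1}\le C_\lambda J(\tau)^Ne^{\tau-\lambda|x|}.
$$

Assume that $J\le Ce^{\theta\tau}$ for some $\theta>0$, and put $\mu:=(1+N\theta)/\lambda>1$. Then $P$ is bounded in $\{r\ge\mu\tau\}$. For $e\in\Sp$ and $K$ large, consider
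$$
\varphi:=\mu^{1/(p-1)}(\mu\tau+K-x\cdot e).
$$
It is smooth and positive in the cone $\{r\le\mu\tau\}$, lies above $P$ on the lateral boundary, and satisfies $\cN[\varphi]=a(\mu-1)\varphi\ge0$. By the definition of a viscosity subsolution, $e^{-2\tau}(v-(a\varphi)^\kappa)$ cannot have a positive maximum in a truncation of this cone. So $P\le\varphi$ in the cone, and, as $e$ is arbitrary,
$$
P\le\mu^{1/(p-1)}(\mu\tau-r)_++C\quad\mbox{everywhere}.
$$

We first use this with $\theta=1$. Then \eqref{poly} shows that every $\theta>0$ is admissible, so $\mu$ can be taken arbitrarily close to $1$. Together with the lower bound in \eqref{O1}, this proves \eqref{sand2}.

\step{Step 2. Smallness ahead of the front.} Assume now \eqref{sand2}, so that $J\le C(1+\tau)^\kappa$ by \eqref{poly}. We claim that, for all $\lambda,\delta\in(0,1)$,
\begin{equation}\label{small}
v(\tau,x)\le\delta\quad\mbox{if }0\le\tau\le\lambda|x|\mbox{ and }|x|\mbox{ is large}.
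\end{equation}
Suppose that $v(\tau_0,x_0)>\delta$ with $\tau_0\le\lambda|x_0|$ and $|x_0|$ large. Then $v(\tau_0)\ge\delta/2$ on the ball with centre $x_0$ and radius $\xi_0:=c\,\delta|x_0|^{-\kappa}$. So $P(\tau_0)$ lies above the subsolution $(B_{2\kappa})_+$ centred at $x_0$ with $\xi(\tau_0)=\xi_0$. Since $h_{2\kappa}(\xi)\ge c\min\{\xi,1\}$, we have $\xi(\tau)\ge c(\tau-\tau_0)-C\log|x_0|$. At time $\tau=|x_0|$, comparison gives $P(|x_0|,x_0)\ge c(1-\lambda)|x_0|$. This contradicts \eqref{sand2} for large $|x_0|$.

\step{Step 3. The condition \eqref{tail} is necessary.} Fix $\lambda\in(0,1)$ and $x$ with $|x|$ large. Put $K:=6/(1-\lambda)$ and $\vartheta(z):=e^{-K|z-x|}$. For $\e>0$ we test the equation with $(u+\e)^{\lambda-1}\vartheta$, which is justified by Steklov averaging. With $\chi:=|\nabla u|/(u+\e)$,
\begin{align*}
\frac d{dt}\int(u+\e)^\lambda\vartheta&\ge\lambda\int(u+\e)^{\lambda+p-2}\big[(1-\lambda)\chi^p-(1+K)\chi^{p-1}\big]\vartheta\\
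&\ge-C_\lambda\int(u+\e)^{\lambda+p-2}\vartheta.
\end{align*}
Let $\e\to0$ and recall that $dt=e^{(p-2)\tau}d\tau$. The function $I(\tau):=\int u^\lambda\vartheta$ then satisfies, in the sense of distributions,
$$
I'\ge-C_\lambda\int v^{p-2}u^\lambda\vartheta.
$$

Choose $\delta$ with $C_\lambda\delta^{p-2}\le1-\lambda$, and let $\tau\le\lambda^2|x|$. By \eqref{small}, $v(\tau,z)\le\delta$ for $|z-x|\le(1-\lambda)|x|$. Outside this ball, the integral of $\vartheta$ is at most $Ce^{-3|x|}$, and $v\le C|x|^\kappa$. Thus $I'\ge-(1-\lambda)I-e^{-2|x|}$ on $[0,\lambda^2|x|]$. Since $I(\tau)\le CJ(\tau)e^{-\lambda\tau}$, we obtain
$$
I(0)\le e^{(1-\lambda)|x|}\big(I(\lambda^2|x|)+|x|e^{-2|x|}\big)\le C|x|^\kappa e^{-(\lambda^3+\lambda-1)|x|}.
$$
Finally, $\int_{B(x,1)}u_0\le CI(0)$ because $u_0$ is bounded, and $\lambda^3+\lambda-1\to1$ as $\lambda\to1$. This proves \eqref{tail}.\qed

\appendix
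\section*{Appendix. Tools from the theory of viscosity solutions}
\setcounter{section}{1}
\setcounter{proposition}{0}

For $p>2$, the operator $\Delta_p\varphi-|\nabla\varphi|^{p-1}$ is a continuous, degenerate elliptic function of $(\nabla\varphi,\nabla^2\varphi)$ which does not depend on $x$. So the theory of \cite{CIL} applies.

\begin{proposition}\label{pr.comp}
Let $\Omega$ be a bounded open set. Subsolutions are taken upper semicontinuous, and supersolutions lower semicontinuous, up to the boundary.

\noindent{\rm (a)} If a subsolution to \eqref{eqv} in $(\tau_1,\tau_2)\times\Omega$ lies below a supersolution on the parabolic boundary, then it does so inside.

\noindent{\rm (b)} If $U$ is a subsolution and $V$ is a supersolution to $-\cE=0$ in $\Omega$, then $\max_{\overline\Omega}(U-V)=\max_{\partial\Omega}(U-V)$.
\end{proposition}

Part (a) is the comparison principle of \cite[Section~8]{CIL}, applied to \eqref{eq}. For part (b), note that $\cE[\mu U]\ge1-\mu^{p-1}>0$ when $0<\mu<1$. One applies the comparison principle for strict subsolutions \cite[Section~5.C]{CIL} and lets $\mu\to1$.

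\begin{proposition}\label{pr.savin}
Let $F(X,\xi)$ be continuous and degenerate elliptic, with $F(0,0)=0$. Assume that $F$ is smooth and uniformly elliptic near $(0,0)$. There are $c,C>0$ such that every viscosity solution to $F(\nabla^2U,\nabla U)=0$ in $B(0,1)$ with $\|U\|_\infty\le c$ is $C^2$ in $B(0,1/2)$ and satisfies $|\nabla U(0)|\le C\|U\|_\infty$.
\end{proposition}

Savin's small perturbation theorem \cite{Sa} bounds $U$ in $C^{2,\alpha}(B(0,1/2))$, and by interpolation $U$ is then small in $C^2$. Hence $U$ solves a homogeneous linear uniformly elliptic equation with H\"older coefficients, and the gradient bound is the Schauder estimate.

\end{document}
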